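\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}

\title{Complex Hypercontractivity on Even Cyclic Groups and Free Groups}
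\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\psi$ be the word length on $\Z_n$ with $n$ even, or on a free group, and let $T_z$ be the Fourier multiplier $z^{\psi}$, $z\in\C$. For $1<p\le q<\infty$ on the same side of $2$, we prove that $T_z$ is a contraction from $L_p$ to $L_q$ if and only if $|p-2-(q-2)z^2|\le p-q|z|^2$. This is the criterion that Weissler conjectured for the Hamming cube. It also holds on Clifford algebras, $\mathsf q$-Gaussian algebras and quantum tori, and it fails on $\Z_n$ for odd $n$. The proof combines a two-point inequality for operators, a random colouring of walls, and the sharp Log--Sobolev inequality. The range $p<2<q$ is reduced to a one-parameter inequality of Hausdorff--Young type, which remains open.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The optimal hypercontractivity time of the Poisson semigroup is now known on every cyclic group and on every finitely generated free group. This paper treats the same problem for complex times. Let $G$ be a discrete group with a word length $\psi$, let $\cL(G)$ be its von Neumann algebra with the canonical trace $\tau$, and put $\norm{x}_p=\tau(|x|^p)^{1/p}$. For $z\in\C$ define, on finite sums,
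\[
  T_z:\sum_g a_g\lambda_g\mapsto\sum_g z^{\psi(g)}a_g\lambda_g ,
\]
so that the Poisson semigroup is $P_t=T_{e^{-t}}$. For $G=\Z_n$ we have $\psi(k)=\psi_n(k)=\min(k,n-k)$, and $\cL(G)$ is the algebra of functions on $n$ points with the uniform probability. The complex hypercontractivity problem is to find, given $1<p\le q<\infty$, all $z$ such that
\begin{equation}\label{Ineq: complex HC}
  \norm{T_zx}_q\le\norm{x}_p\qquad\text{for all }x.
\end{equation}

For real $z$ the expected answer is $z^2\le\frac{p-1}{q-1}$. It was obtained for $\Z_2$ by Bonami~\cite{Bon70}, for $\Z_4$ by Beckner, Janson and Jerison~\cite{BJJ83}, and for $\Z$ by Weissler~\cite{Wei80}. After the partial results of~\cite{JPPP17}, Yao~\cite{Yao25} proved it for $n=2^k$ and $n=3\cdot2^k$, $k\ge1$. All $n\ge4$ were then settled by Yao~\cite{Yao26a} and by Xie and Zhang~\cite{XZ26a}. The group $\Z_3$ has a different answer~\cite{CFHQW26}. For the free groups $\F_N$, following~\cite{JPPPR15,JPPP17,RX16}, the expected answer was proved by Xie and Zhang~\cite{XZ26b}, and again by Yao~\cite{Yao26b}.

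Complex $z$ entered with Beckner's proof of the sharp Hausdorff--Young inequality~\cite{Bec75}, which rests on \eqref{Ineq: complex HC} for $G=\Z_2$, $q=p'$ and $z=i\sqrt{p-1}$. Weissler~\cite{Wei79} conjectured that on the cube $\Z_2^N$ the solution set is
\[
  \Omega_{p,q}=\bigl\{z\in\C:\ |p-2-(q-2)z^2|\le p-q|z|^2\bigr\},
\]
and proved this outside the ranges $2<p\le q<3$ and $\frac32<p\le q<2$. In these ranges, Ivanisvili and Nazarov~\cite{IN22} treated $p=q$, and Huang and Ivanisvili~\cite{HI26} recently completed the proof. For the Gaussian counterpart, see Epperson~\cite{Epp89}, Lieb~\cite{Lie90} and Janson~\cite{Jan97}. The results on the cube are obtained by tensorizing a scalar two-point inequality, a method that applies neither to $\Z_n$ with $n>4$ nor to free groups. In those cases the non-real $z$ known to us come from factorization through $L_2$ and from the sector of contractive analyticity of a general symmetric Markov semigroup~\cite{LP95,Kri11}.

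We say that $p$ and $q$ lie \emph{on the same side of $2$} if $1<p\le q\le2$ or $2\le p\le q<\infty$. This includes both ranges left open by Weissler. Our main result gives the exact solution set for all such exponents.

\begin{theorem}\label{Thm: main}
Let $G=\Z_n$ with $n$ even, or $G=\F_N$ with $1\le N<\infty$. If $p$ and $q$ lie on the same side of $2$, then
\[
  \norm{T_zx}_q\le\norm{x}_p\ \text{ for all }x\quad\Leftrightarrow\quad z\in\Omega_{p,q}.
\]
\end{theorem}

The parity of $n$, which plays no role for real $z$ once $n\ge4$, matters here: the equivalence fails for every odd $n\ge3$. For odd $n\ge5$ it survives in an explicit sector (Proposition~\ref{Prop: odd n}). The equivalence also holds on Clifford algebras, $\mathsf q$-Gaussian algebras and quantum tori (Corollary~\ref{Cor: examples}).

Theorem~\ref{Thm: main} is a case of a general statement about \emph{wall lengths}. These are the lengths that count separating walls (Definition~\ref{Def: wall length}), and they include the word lengths of all Coxeter groups and right-angled Artin groups. For a wall length, the optimal Log--Sobolev inequality (LSI) determines the complex region, and when $p=q$ no hypothesis is needed.

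\begin{theorem}\label{Thm: walls}
Let $\psi$ be a wall length on a countable group $G$.
\begin{enumerate}
\item For $1<p<\infty$, the map $T_z$ is contractive on $L_p(\cL(G))$ if and only if $z\in\Omega_{p,p}$. In that case it is completely contractive.
\item The LSI \eqref{Ineq: LSI} with constant $2$ holds if and only if \eqref{Ineq: complex HC} holds for all $p,q$ on the same side of $2$ and all $z\in\Omega_{p,q}$.
\end{enumerate}
\end{theorem}

The proof has three steps.
\begin{enumerate}
\item \emph{A two-point inequality for operators.} We show that the scalar inequality of Weissler and Ivanisvili--Nazarov for $p=q$ holds in every finite von Neumann algebra, with the same region $\Omega_{p,p}$. The proof is an integration along two opposite sides of a parallelogram.
\item \emph{A random colouring of the walls.} After embedding $\cL(G)$ in a crossed product, we approximate $T_z$ by a product of two-point multipliers, one for each colour. This replaces tensorization and settles $p=q$.
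\item \emph{A factorization of $\Omega_{p,q}$.} Every $z\in\Omega_{p,q}$ with $2\le p\le q$ is reached from a point of $\Omega_{p,p}$ by a path along which the exponent does not decrease. Along such a path the LSI makes the norm monotone.
\end{enumerate}
Two ideas are borrowed. Steps (1) and (3) use the reduction of form inequalities to two points, which goes back to Liskevich and Perelmuter~\cite{LP95} and was developed by Kriegler~\cite{Kri11} and Haase~\cite{Haa15}. Moving $z$ and the exponent together along a decreasing path of quadratic forms is the method of~\cite{HI26} on the two-point space, a complex form of Gross's argument~\cite{Gro75}. The paths in~\cite{HI26} may lower the exponent, and then the norm need not be monotone at high frequencies. Steps (1) and (2) replace that part of the path by a single jump.

We do not settle the range $p<2<q$. Proposition~\ref{Prop: opposite sides} reduces it to the analogue of Beckner's inequality, which we have not been able to prove for general even $n$ or for free groups.

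Section~\ref{Sec: framework} describes $\Omega_{p,q}$ by quadratic forms and introduces the semigroups we consider. Section~\ref{Sec: two-point} proves the two-point inequality, and Section~\ref{Sec: colouring} deduces the case $p=q$. Section~\ref{Sec: flow} passes to $p<q$ and proves Theorems~\ref{Thm: main} and~\ref{Thm: walls}.

\section{Quadratic forms and graded semigroups}\label{Sec: framework}

For $1<s<\infty$ write $s'=s/(s-1)$, and define a real bilinear form on $\C$ by
\[
  Q_s(v,w)=(s-1)\re v\,\re w+\im v\,\im w.
\]
Its quadratic form is
\begin{equation}\label{Eqn: Q}
  Q_s(w)=Q_s(w,w)=\tfrac s2|w|^2+\tfrac{s-2}2\re(w^2).
\end{equation}

\begin{lemma}\label{Lem: region}
Let $1<p\le q<\infty$. Then $z\in\Omega_{p,q}$ if and only if $Q_q(zw)\le Q_p(w)$ for all $w\in\C$. In that case $|z|\le1$ and $\bar z\in\Omega_{q',p'}$.
\end{lemma}

\begin{proof}
By \eqref{Eqn: Q},
\[
  2\bigl(Q_p(w)-Q_q(zw)\bigr)=(p-q|z|^2)|w|^2+\re\bigl((p-2-(q-2)z^2)w^2\bigr),
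\]
which gives the equivalence and $q|z|^2\le p$. Since $(s-1)(s'-1)=1$, we have $Q_{s'}(w)=\sup_v\bigl(2\re(\bar wv)-Q_s(v)\bigr)$. Hence, for $z\in\Omega_{p,q}$,
\[
  Q_{p'}(\bar zw)=\sup_v\bigl(2\re(\bar wzv)-Q_p(v)\bigr)\le\sup_v\bigl(2\re(\bar wzv)-Q_q(zv)\bigr)\le Q_{q'}(w).\qedhere
\]
\end{proof}

Throughout, $(\M,\tau)$ denotes a von Neumann algebra with a faithful normal tracial state. For $h\in\M_+$ put $\Ent(h)=\tau(h\log h)-\tau(h)\log\tau(h)$.

\begin{definition}
Let $\cA\subset\M$ be a weak$^*$ dense $*$-subalgebra that is the algebraic direct sum of $*$-invariant subspaces $\cA_k$, $k\ge0$. Assume that these are mutually orthogonal in $L_2$, with $\cA_0=\C1$ and $\cA_1\ne0$. Put $T_zx=z^kx$ and $Ax=kx$ for $x\in\cA_k$. We call $(T_z)$ a \emph{graded semigroup} if, for $0\le r\le1$, the map $T_r$ extends to a normal unital completely positive map on $\M$.
\end{definition}

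The algebra $\cA$ is dense in $L_p$ for $p<\infty$, and \eqref{Ineq: complex HC} is understood for $x\in\cA$. Since $\tau(y^*T_zx)=\tau((T_{\bar z}y)^*x)$, inequality \eqref{Ineq: complex HC} for $(p,q,z)$ is equivalent to the same inequality for $(q',p',\bar z)$. The Dirichlet form is the increasing limit
\[
  \cE(y)=\norm{A^{1/2}y}_2^2=\lim_{r\uparrow1}\frac{\tau\bigl(y^*(y-T_ry)\bigr)}{1-r}\in[0,\infty],\qquad y\in\M,
\]
and by the LSI we mean the inequality
\begin{equation}\label{Ineq: LSI}
  \Ent(y^2)\le2\,\cE(y),\qquad y\in\M_+.
\end{equation}
We record two standard facts.

\begin{lemma}\label{Lem: standard}
Let $(T_z)$ be a graded semigroup.
\begin{enumerate}
\item If \eqref{Ineq: complex HC} holds, then $z\in\Omega_{p,q}$.
\item If $\norm{T_{\sqrt{p-1}}\,x}_2\le\norm{x}_p$ for all $x\in\cA$ and $1<p<2$, then the LSI holds.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose $\varphi=\varphi^*\in\cA_1$ with $\norm{\varphi}_2=1$. Then $\tau(\varphi)=0$, and Taylor's formula gives $\norm{1+\varepsilon w\varphi}_s^2=1+\varepsilon^2Q_s(w)+O(\varepsilon^3)$. Apply \eqref{Ineq: complex HC} to $1+\varepsilon w\varphi$ and use Lemma~\ref{Lem: region}.

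(2) By density, $\tau(yT_ry)\le\norm{y}_{1+r}^2$ for $y\in\M_+$ and $0<r<1$. Thus
\[
  \frac{\norm{y}_2^2-\norm{y}_{1+r}^2}{1-r}\le\frac{\tau\bigl(y(y-T_ry)\bigr)}{1-r}.
\]
As $r\uparrow1$, the left side tends to $\frac{d}{ds}\norm{y}_s^2\big|_{s=2}=\frac12\Ent(y^2)$.
\end{proof}

\begin{definition}\label{Def: wall length}
Let a countable group $G$ act on a countable set $W$, whose elements are called walls. Let $S$ be a map from $G$ to the finite subsets of $W$ such that
\begin{equation}\label{Eqn: cocycle}
  S(gh)=S(g)\,\triangle\,gS(h),\qquad g,h\in G.
\end{equation}
We call $\psi(g)=\#S(g)$ a \emph{wall length} if it vanishes only at the identity and takes the value $1$.
\end{definition}

\begin{example}\label{Ex: walls}
The following are wall lengths.
\begin{enumerate}
\item The length $\psi_{2m}$ on $\Z_{2m}$. Let $\Z_{2m}$ act on $W=\Z_m$ by translation, and let $S(k)$ be the symmetric difference of the singletons $\{j\bmod m\}$, $0\le j<k$. This has period $2m$ in $k$, satisfies \eqref{Eqn: cocycle}, and has $\min(k,2m-k)$ elements for $0\le k<2m$.
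\item The word length on $\F_N$. Take for $W$ the edges of the Cayley tree, and for $S(g)$ the edges between $e$ and $g$. For a right-angled Artin group, use the hyperplanes of its Cayley cube complex in the same way.
\item The word length on a Coxeter group, with $W$ the set of reflections and $S(g)$ the inversion set of $g$.
\item The sum of wall lengths on a finite direct product, with the disjoint union of the sets of walls.
\end{enumerate}
\end{example}

We allow the group algebra to be twisted. Given a normalized $2$-cocycle $\vartheta$ on $G$ with values in the unit circle, $\cL_\vartheta(G)$ is generated by unitaries with $\lambda_g\lambda_h=\vartheta(g,h)\lambda_{gh}$ and $\tau(\lambda_g)=\delta_{g,e}$. By \eqref{Eqn: cocycle}, $\psi(g^{-1}h)=\#(S(g)\triangle S(h))$ is the square of a Hilbertian distance. So $r^\psi$ is positive definite for $0\le r\le1$, by Schoenberg's theorem. Therefore the spaces $\cA_k=\operatorname{span}\{\lambda_g:\psi(g)=k\}$ define a graded semigroup on $\cL_\vartheta(G)$.

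\begin{example}\label{Ex: Gaussian}
Let $-1<\mathsf q<1$, and let $\Gamma_{\mathsf q}(H)$ be the $\mathsf q$-Gaussian algebra of a real Hilbert space $H\ne0$. We use the following facts from~\cite{BKS97}. The Wick words $\mathsf W(\xi)$, with $\xi$ in the algebraic tensor powers $H_\C^{\otimes k}$, span a weak$^*$ dense $*$-algebra. Words of different degrees are orthogonal, and $\norm{\mathsf W(\xi)}_2^2\le k!\,\norm{\xi}^2$ for the ordinary tensor norm. A contraction $V$ between real Hilbert spaces induces a normal, unital, trace-preserving, completely positive map $\Gamma_{\mathsf q}(V):\mathsf W(\xi)\mapsto\mathsf W(V^{\otimes k}\xi)$, which is a $*$-embedding when $V$ is an isometry. Thus the degree defines a graded semigroup, the $\mathsf q$-Ornstein--Uhlenbeck semigroup.
\end{example}

\section{The two-point inequality for operators}\label{Sec: two-point}

The base case of our argument is the following trace inequality. It applies in particular to the Schatten norms of matrices.

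\begin{theorem}\label{Thm: two-point}
Let $1<p<\infty$ and $z\in\Omega_{p,p}$. Then, for all $a,b\in L_p(\M)$,
\[
  \norm{a+zb}_p^p+\norm{a-zb}_p^p\le\norm{a+b}_p^p+\norm{a-b}_p^p .
\]
\end{theorem}

We derive it from a form inequality that will be used again in Section~\ref{Sec: flow}. For $s\ge2$ put $F_s(x)=x|x|^{s-2}$. If $t\mapsto x_t\in\M$ is $C^1$ in norm, the chain rule for the trace of a function of $x_t^*x_t$ gives
\begin{equation}\label{Eqn: derivative}
  \frac{d}{dt}\norm{x_t}_s^s=s\re\tau\bigl(F_s(x_t)^*\dot x_t\bigr).
\end{equation}
We consider numbers $s\ge2$, $\gamma\ge0$ and $\zeta\in\C$ that satisfy
\begin{equation}\label{Cond: sector}
  Q_s(w,\zeta w)\ge\gamma(\re w)^2\qquad\text{for all }w\in\C.
\end{equation}

\begin{lemma}\label{Lem: scalar}
Under \eqref{Cond: sector}, for all $a,b\in\C$,
\[
  \re\Bigl[\zeta\,\overline{\bigl(F_s(a)-F_s(b)\bigr)}\,(a-b)\Bigr]\ge\frac{4\gamma}{s^2}\bigl(|a|^{s/2}-|b|^{s/2}\bigr)^2 .
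\]
\end{lemma}

\begin{proof}
Assume $a\ne b$, and let $c=b+\theta(a-b)$ for $0\le\theta\le1$. Except for at most one $\theta$ we can write $c=|c|u$ with $|u|=1$. Put $w=\bar u(a-b)$. Then
\[
  \frac{d}{d\theta}F_s(c)=|c|^{s-2}u\bigl((s-1)\re w+i\im w\bigr),\qquad
  \frac{d}{d\theta}|c|^{s/2}=\frac s2|c|^{s/2-1}\re w .
\]
Hence the left side of the asserted inequality equals
\[
  \int_0^1|c|^{s-2}Q_s(w,\zeta w)\,d\theta\ \ge\ \frac{4\gamma}{s^2}\int_0^1\Bigl(\frac{d}{d\theta}|c|^{s/2}\Bigr)^2d\theta ,
\]
and the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

For $\gamma=0$, the next proposition is the inequality behind Kriegler's theorem~\cite{Kri11}, and the reduction to two points follows the pattern of~\cite{Kri11,Haa15}.

\begin{proposition}\label{Prop: form}
Let $\Phi:\M\to\M$ be unital and completely positive, with $\tau(y^*\Phi(x))=\tau(\Phi(y)^*x)$ for all $x,y$. Put $\cE_\Phi(y)=\tau(y^*(y-\Phi(y)))$. Under \eqref{Cond: sector}, for all $x\in\M$,
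\[
  \re\Bigl[\zeta\,\tau\bigl(F_s(x)^*(x-\Phi(x))\bigr)\Bigr]\ge\frac{2\gamma}{s^2}\Bigl(\cE_\Phi(|x|^{s/2})+\cE_\Phi(|x^*|^{s/2})\Bigr).
\]
\end{proposition}

\begin{proof}
Since $\M$ is finite, $x=u|x|$ with $u$ unitary. Both sides are norm continuous in $x$, so we may assume that $|x|=\sum_ja_je_j$, where $a_j\ge0$ and the $e_j$ are finitely many projections with sum $1$. Put $u_j=ue_j$ and $f_j=ue_ju^*$. Then
\[
  x=\sum_ja_ju_j,\qquad F_s(x)=\sum_ja_j^{s-1}u_j,\qquad|x^*|=\sum_ja_jf_j .
\]
Define
\[
  m_{jk}=\tfrac12\bigl(\tau(e_j\Phi(e_k))+\tau(f_j\Phi(f_k))\bigr),\qquad c_{jk}=\tau(u_j^*\Phi(u_k)).
\]
The hypotheses give $m_{jk}=m_{kj}\ge0$, $\sum_km_{jk}=\tau(e_j)$ and $c_{kj}=\overline{c_{jk}}$.

\textbf{Step 1.} We show that $|c_{jk}|\le m_{jk}$. For $|\omega|=1$ the matrix
\[
  U_j(\omega)=\begin{pmatrix}f_j&\omega u_j\\ \bar\omega u_j^*&e_j\end{pmatrix}
  =\begin{pmatrix}\omega u_j\\ e_j\end{pmatrix}\begin{pmatrix}\omega u_j\\ e_j\end{pmatrix}^{*}
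\]
is positive, and so is $(\id\otimes\Phi)(U_k(1))$. Therefore
\[
  0\le(\Tr\otimes\tau)\bigl(U_j(\omega)\,(\id\otimes\Phi)(U_k(1))\bigr)=2m_{jk}+2\re(\bar\omega c_{jk}),
\]
and the claim follows by the choice of $\omega$.

\textbf{Step 2.} Symmetrizing in $j$ and $k$, we obtain
\begin{align*}
  \tau\bigl(F_s(x)^*(x-\Phi(x))\bigr)&=\frac12\sum_{j,k}\Bigl(m_{jk}(a_j^s+a_k^s)-c_{jk}\,a_j^{s-1}a_k-\overline{c_{jk}}\,a_k^{s-1}a_j\Bigr),\\
  \cE_\Phi(|x|^{s/2})+\cE_\Phi(|x^*|^{s/2})&=\sum_{j,k}m_{jk}\bigl(a_j^{s/2}-a_k^{s/2}\bigr)^2 .
\end{align*}
By Step 1, $c_{jk}$ is the average of two numbers of the form $m_{jk}\omega$ with $|\omega|=1$. So the $(j,k)$ term of the first sum is the average of the two corresponding numbers
\[
  m_{jk}\,\overline{\bigl(F_s(a_j)-F_s(\omega a_k)\bigr)}\,(a_j-\omega a_k).
\]
Apply Lemma~\ref{Lem: scalar} to each of them and sum over $j,k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm: two-point}]
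Let first $p\ge2$. We may assume that $a,b\in\M$, and that $z\ne-1$, since $z=-1$ gives equality. Put $\zeta=(1-z)/(1+z)$. Writing $w=(1+z)v$ and using Lemma~\ref{Lem: region}, we get
\[
  Q_p(w,\zeta w)=Q_p(v+zv,\,v-zv)=Q_p(v)-Q_p(zv)\ge0 .
\]
Thus \eqref{Cond: sector} holds with $s=p$ and $\gamma=0$. Proposition~\ref{Prop: form}, applied to $\M\oplus\M$ and the map $\Phi(X,Y)=(Y,X)$, yields
\begin{equation}\label{Ineq: monotone}
  \re\Bigl[\zeta\,\tau\bigl((F_p(X)-F_p(Y))^*(X-Y)\bigr)\Bigr]\ge0,\qquad X,Y\in\M .
\end{equation}
Now parametrize two opposite sides of the parallelogram with vertices $a\pm b$ and $a\pm zb$:
\[
  X_\theta=a+zb+\theta(1-z)b,\qquad Y_\theta=a-b+\theta(1-z)b,\qquad0\le\theta\le1 .
\]
Here $X_\theta-Y_\theta=(1+z)b$, so $\dot X_\theta=\dot Y_\theta=\zeta(X_\theta-Y_\theta)$. By \eqref{Eqn: derivative} and \eqref{Ineq: monotone}, the function $\norm{X_\theta}_p^p-\norm{Y_\theta}_p^p$ is nondecreasing. Comparing $\theta=0$ with $\theta=1$ gives
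\[
  \norm{a+zb}_p^p-\norm{a-b}_p^p\le\norm{a+b}_p^p-\norm{a-zb}_p^p ,
\]
which is the assertion.

The assertion says that $(a+b,a-b)\mapsto(a+zb,a-zb)$ is contractive on $L_p(\M\oplus\M)$. The adjoint of this map is the same map with $\bar z$ in place of $z$. So the case $p<2$ follows from Lemma~\ref{Lem: region} by duality.
\end{proof}

\begin{corollary}\label{Cor: reflection}
Let $\sigma$ be a trace-preserving $*$-automorphism of $\M$ with $\sigma^2=\id$. For $1<p<\infty$ and $z\in\Omega_{p,p}$, the map $\frac{1+z}2\id+\frac{1-z}2\sigma$ is contractive on $L_p(\M)$.
\end{corollary}

\begin{proof}
Write $x=a+b$ with $\sigma(a)=a$ and $\sigma(b)=-b$. The map sends $x$ to $a+zb$. Applying $\sigma$ shows that $\norm{a+wb}_p=\norm{a-wb}_p$ for every $w\in\C$. Now use Theorem~\ref{Thm: two-point}.
\end{proof}

\section{Colouring of walls and the case $p=q$}\label{Sec: colouring}

Corollary~\ref{Cor: reflection} can be iterated over any family of commuting involutions. A group such as $\Z_n$ has too few of them, but enough appear in a larger algebra.

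\begin{definition}
A graded semigroup on $\M$ is of \emph{reflection type} if for every $K\ge1$ there are a tracial von Neumann algebra $(\M_K,\tau_K)$, a unital trace-preserving $*$-embedding $\pi_K:\M\to\M_K$, and commuting trace-preserving $*$-automorphisms $\sigma_1,\dots,\sigma_K$ of $\M_K$ with $\sigma_j^2=\id$, such that the operators $N_K=\sum_{j=1}^K\frac12(\id-\sigma_j)$ on $L_2(\M_K)$ satisfy
\begin{equation}\label{Cond: reflection type}
  \lim_{K\to\infty}\dist_{L_2}\bigl(\pi_K(x),\ker(N_K-k)\bigr)=0\qquad\text{for all }k\ge0,\ x\in\cA_k .
\end{equation}
\end{definition}

\begin{proposition}\label{Prop: colouring}
The graded semigroup of a wall length on $\cL_\vartheta(G)$ is of reflection type, and so is the $\mathsf q$-Ornstein--Uhlenbeck semigroup for $-1<\mathsf q<1$.
\end{proposition}

\begin{proof}
\textbf{(1) Wall lengths.} Let $(\omega_H)_{H\in W}$ be independent colours, each uniform on $\{1,\dots,K\}$. Let $\mathcal B$ be the algebra of bounded functions of these variables. The group acts on $\mathcal B$ by $\alpha_g(\omega_H)=\omega_{gH}$, preserving the expectation. Let $\M_K$ be the twisted crossed product. It is generated by $\mathcal B$ and unitaries $u_g$ with
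\[
  u_gu_h=\vartheta(g,h)u_{gh},\qquad u_gfu_g^*=\alpha_g(f),\qquad\tau_K(fu_g)=\delta_{g,e}\,\mathbb Ef .
\]
Put $\pi_K(\lambda_g)=u_g$. For a colour $j$ define the random sign
\[
  \varepsilon_{j,g}=(-1)^{\#\{H\in S(g)\,:\,\omega_H=j\}}.
\]
By \eqref{Eqn: cocycle}, $\varepsilon_{j,gh}=\varepsilon_{j,g}\,\alpha_g(\varepsilon_{j,h})$. Hence $\sigma_j(fu_g)=f\varepsilon_{j,g}u_g$ defines a trace-preserving $*$-automorphism of the algebraic crossed product, which extends to $\M_K$. These automorphisms are commuting involutions.

Let $E_g$ be the event that the walls in $S(g)$ have distinct colours. On $E_g$, exactly $\psi(g)$ of the signs $\varepsilon_{1,g},\dots,\varepsilon_{K,g}$ equal $-1$. Thus $1_{E_g}u_g\in\ker(N_K-\psi(g))$, while
\[
  \norm{u_g-1_{E_g}u_g}_2^2=1-\mathbb P(E_g)\le\frac{\psi(g)^2}{2K}.
\]
This proves \eqref{Cond: reflection type} for $x=\lambda_g$, and the general case follows by linearity.

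\textbf{(2) The $\mathsf q$-Gaussian case.} Take $\M_K=\Gamma_{\mathsf q}(H\otimes\R^K)$ and $\pi_K=\Gamma_{\mathsf q}(V)$, where $Vh=K^{-1/2}\sum_jh\otimes e_j$. Let $\sigma_j$ be induced by the reflection that changes the sign of $H\otimes e_j$. For $\xi\in H_\C^{\otimes k}$, identify
\[
  V^{\otimes k}\xi=K^{-k/2}\sum_{j_1,\dots,j_k}\xi\otimes e_{j_1}\otimes\dots\otimes e_{j_k}.
\]
The terms with distinct indices give Wick words in $\ker(N_K-k)$. The sum $\eta$ of the other terms has $\norm{\eta}^2\le\frac{k^2}{2K}\norm{\xi}^2$, so $\norm{\mathsf W(\eta)}_2\to0$.
\end{proof}

\begin{theorem}\label{Thm: diagonal}
Let $(T_z)$ be of reflection type, $1<p<\infty$ and $z\in\Omega_{p,p}$. Then $\id\otimes T_z$ is contractive on $L_p(M_d(\C)\otimes\M)$ for every $d\ge1$. That is, $T_z$ is completely contractive on $L_p(\M)$.
\end{theorem}

\begin{proof}
We write the proof for $d=1$. For general $d$, tensor every algebra with $M_d(\C)$ and every map with the identity. Since the $\sigma_j$ commute,
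\[
  z^{N_K}=\prod_{j=1}^K\Bigl(\frac{1+z}2\id+\frac{1-z}2\sigma_j\Bigr).
\]
By Corollary~\ref{Cor: reflection} this map is contractive on $L_p(\M_K)$. As $|z|\le1$, for $x\in\cA_k$ we have
\[
  \norm{z^{N_K}\pi_K(x)-z^k\pi_K(x)}_2\le2\dist_{L_2}\bigl(\pi_K(x),\ker(N_K-k)\bigr)\to0 .
\]
Consequently, for all $x,y\in\cA$,
\[
  |\tau(y^*T_zx)|=\lim_{K\to\infty}\bigl|\tau_K\bigl(\pi_K(y)^*z^{N_K}\pi_K(x)\bigr)\bigr|\le\norm{y}_{p'}\norm{x}_p .
\]
Taking the supremum over $y$ with $\norm{y}_{p'}\le1$ completes the proof.
\end{proof}

\section{From $p=q$ to $p<q$}\label{Sec: flow}

We now raise the exponent by means of the LSI. The first proposition holds for every graded semigroup, whether or not it is of reflection type.

\begin{proposition}\label{Prop: flow}
Let $(T_z)$ be a graded semigroup that satisfies the LSI. Let $s:[t_0,1]\to[2,\infty)$ and $y:[t_0,1]\to\C\setminus\{0\}$ be continuous, and $C^1$ with $s>2$ on $(t_0,1)$. Assume that $s$ is nondecreasing and that $t\mapsto Q_{s(t)}(y(t)w)$ is nonincreasing for every $w\in\C$. Then $t\mapsto\norm{T_{y(t)}x}_{s(t)}$ is nonincreasing for every $x\in\cA$.
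\end{proposition}

\begin{proof}
Assume $x\ne0$. Put $x_t=T_{y(t)}x$ and $\zeta=-\dot y/y$. The elements $x_t$ are nonzero and lie in a finite-dimensional subspace of $\cA$, and $\dot x_t=-\zeta Ax_t$. By \eqref{Eqn: derivative} and differentiation in the exponent, on $(t_0,1)$ we have
\begin{equation}\label{Eqn: Gross}
  \norm{x_t}_s^s\,\frac{d}{dt}\log\norm{x_t}_{s(t)}=\frac{\dot s}{s^2}\Ent(|x_t|^s)-\re\bigl[\zeta\,\tau(F_s(x_t)^*Ax_t)\bigr].
\end{equation}
On the other hand, with $v=y(t)w$,
\[
  0\ge\frac{d}{dt}Q_{s(t)}(y(t)w)=\dot s\,(\re v)^2-2Q_s(v,\zeta v).
\]
So \eqref{Cond: sector} holds with $\gamma=\dot s/2\ge0$. Apply Proposition~\ref{Prop: form} to $\Phi=T_r$, divide by $1-r$, and let $r\uparrow1$. On the left, $(x_t-T_rx_t)/(1-r)\to Ax_t$ in norm. On the right, use the LSI for $|x_t|^{s/2}$ and for $|x_t^*|^{s/2}$. Since $|x_t|$ and $|x_t^*|$ have the same distribution, we obtain
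\[
  \re\bigl[\zeta\,\tau(F_s(x_t)^*Ax_t)\bigr]\ge\frac{\dot s}{s^2}\cdot\frac{\Ent(|x_t|^s)+\Ent(|x_t^*|^s)}2=\frac{\dot s}{s^2}\Ent(|x_t|^s).
\]
Hence \eqref{Eqn: Gross} is nonpositive. The endpoints follow by continuity.
\end{proof}

The paths we need come from linear interpolation between the two quadratic forms in Lemma~\ref{Lem: region}.

\begin{lemma}\label{Lem: path}
Let $2\le p<q<\infty$ and $z\in\Omega_{p,q}\setminus\{0\}$. There are $t_0\in[0,1)$ and functions $s,y$ as in Proposition~\ref{Prop: flow} such that
\[
  s(t_0)=p,\qquad y(t_0)\in\Omega_{p,p},\qquad s(1)=q,\qquad y(1)=z .
\]
If moreover $p>2$ and
\begin{equation}\label{Cond: odd sector}
  \re z>0,\qquad p(q-2)\re(z^2)\ge q(p-2)|z|^2,
\end{equation}
then we can take $y(t_0)=1$.
\end{lemma}

\begin{proof}
For $0\le t\le1$ put $R_t(w)=(1-t)Q_p(w)+tQ_q(zw)$. By Lemma~\ref{Lem: region}, $R_t(w)$ is nonincreasing in $t$. By \eqref{Eqn: Q},
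\[
  R_t(w)=\alpha_t\bigl(|w|^2+\re(b_tw^2)\bigr),
\]
where
\[
  \alpha_t=\frac{(1-t)p+tq|z|^2}2,\qquad b_t=\frac{(1-t)(p-2)+t(q-2)z^2}{(1-t)p+tq|z|^2}.
\]
The point $b_t$ moves strictly monotonically along the segment from $b_0=1-\frac2p$ to $b_1=(1-\frac2q)z^2/|z|^2$, and $0\le b_0<|b_1|<1$. Let $t_0<1$ be the largest $t$ with $|b_t|\le b_0$. Then $|b_{t_0}|=b_0$. The modulus is convex along the segment, so $|b_t|$ is nondecreasing on $[t_0,1]$, and it exceeds $b_0$ on $(t_0,1]$.

The direction $b_t/|b_t|$ is smooth on $(t_0,1]$ and extends continuously to $t_0$. Indeed, $b_{t_0}\ne0$ if $p>2$, and the direction is constant if $p=2$. Define
\[
  s(t)=\frac2{1-|b_t|},\qquad y(t)^2=\frac{2\alpha_t}{s(t)}\cdot\frac{b_t}{|b_t|},\qquad t_0\le t\le1 .
\]
Then $s(t_0)=p$, $s(1)=q$ and $y(1)^2=z^2$. Choose the continuous square root with $y(1)=z$. By \eqref{Eqn: Q},
\[
  Q_{s(t)}(y(t)w)=R_t(w),
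\]
so the hypotheses of Proposition~\ref{Prop: flow} hold. Also $Q_p(y(t_0)w)=R_{t_0}(w)\le Q_p(w)$, which means that $y(t_0)\in\Omega_{p,p}$.

Finally, assume $p>2$ and \eqref{Cond: odd sector}. Then $\re b_1\ge b_0>0$. Hence $\re b_t\ge b_0$ and $b_t\ne b_0$ for $t>0$, which forces $t_0=0$ and $y(0)^2=1$. Moreover $\re(y(t)^2)>0$ for all $t$, so $\re y(t)$ never vanishes. Since $\re y(1)>0$, we conclude that $y(0)=1$.
\end{proof}

\begin{theorem}\label{Thm: general}
For a graded semigroup of reflection type, the following are equivalent.
\begin{enumerate}
\item The LSI holds.
\item For all $p,q$ on the same side of $2$, inequality \eqref{Ineq: complex HC} holds if and only if $z\in\Omega_{p,q}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $\sqrt{p-1}\in\Omega_{p,2}$ for $1<p<2$, Lemma~\ref{Lem: standard}(2) shows that (2) implies (1).

Assume (1). The condition $z\in\Omega_{p,q}$ is necessary by Lemma~\ref{Lem: standard}(1). For its sufficiency, duality and Lemma~\ref{Lem: region} allow us to assume $2\le p\le q$. The case $p=q$ is Theorem~\ref{Thm: diagonal}, and $z=0$ is trivial. Otherwise take the path of Lemma~\ref{Lem: path}. Proposition~\ref{Prop: flow} and then Theorem~\ref{Thm: diagonal} give
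\[
  \norm{T_zx}_q=\norm{T_{y(1)}x}_{s(1)}\le\norm{T_{y(t_0)}x}_p\le\norm{x}_p .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm: walls}]
By Proposition~\ref{Prop: colouring}, the semigroup is of reflection type. Part (1) follows from Theorem~\ref{Thm: diagonal} and Lemma~\ref{Lem: standard}(1). Part (2) follows from Theorem~\ref{Thm: general} and Lemma~\ref{Lem: standard}(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm: main}]
The word lengths in question are wall lengths, by Example~\ref{Ex: walls}. We use the real theorem, which states that
\begin{equation}\label{Ineq: real}
  \norm{P_tx}_q\le\norm{x}_p\qquad\text{for }1<p\le q<\infty,\quad t\ge\tfrac12\log\tfrac{q-1}{p-1}.
\end{equation}
It is proved in~\cite{Bon70} for $\Z_2$, in~\cite{Yao26a,XZ26a} for $\Z_n$ with $n\ge4$, in~\cite{Wei80} for $\Z$, and in~\cite[Theorem~1.1]{XZ26b} for $\F_N$ with $N\ge2$. By Lemma~\ref{Lem: standard}(2) it implies the LSI, and Theorem~\ref{Thm: general} applies.
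\end{proof}

\begin{corollary}\label{Cor: examples}
For $p,q$ on the same side of $2$, inequality \eqref{Ineq: complex HC} is equivalent to $z\in\Omega_{p,q}$ in each of the following cases:
\begin{enumerate}
\item finite direct products of even cyclic groups and copies of $\Z$, with the sum of the word lengths;
\item the Clifford algebra on finitely many generators, graded by the degree;
\item the algebra $\Gamma_{\mathsf q}(H)$ for $-1<\mathsf q<1$, graded by the degree;
\item the quantum tori $\cL_\vartheta(\Z^d)$, with $\psi(k)=|k_1|+\dots+|k_d|$.
\end{enumerate}
\end{corollary}

\begin{proof}
The Clifford algebra is a twisted group algebra of $\Z_2^N$. So all four semigroups are of reflection type, by Proposition~\ref{Prop: colouring}. Inequality \eqref{Ineq: real} holds in case (1) by Bonami's tensorization~\cite{Bon70}, in case (2) by Carlen and Lieb~\cite{CL93}, and in case (3) by Biane~\cite{Bia97}. In case (4), the LSI \eqref{Ineq: LSI} is proved in~\cite{Yao26c}. Now apply Lemma~\ref{Lem: standard}(2) and Theorem~\ref{Thm: general}.
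\end{proof}

For $\Z_2^N$, this is a new proof of the theorems of~\cite{IN22,HI26}. We turn to the odd cyclic groups.

\begin{proposition}\label{Prop: odd n}
Let $G=\Z_n$ with $n\ge3$ odd.
\begin{enumerate}
\item For $1<p<\infty$ with $p\ne2$, the map $T_{-1}$ is not contractive on $L_p$, although $-1\in\Omega_{p,p}$.
\item If $n\ge5$, $2<p<q<\infty$ and $z$ satisfies \eqref{Cond: odd sector}, then \eqref{Ineq: complex HC} holds if and only if $z\in\Omega_{p,q}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Since $T_{-1}^2=\id$, contractivity would make $T_{-1}$ an isometry of $\ell_p^n$. For $p\ne2$ such an isometry is a permutation with unimodular weights. As $T_{-1}$ is a convolution operator that fixes the constants, it would be a translation. Then $k\mapsto(-1)^{\psi_n(k)}$ would be a character of $\Z_n$ taking the value $-1$, which is impossible for odd $n$.

(2) By~\cite{Yao26a,XZ26a}, inequality \eqref{Ineq: real} holds, so $(T_z)$ is a graded semigroup that satisfies the LSI. Necessity is Lemma~\ref{Lem: standard}(1). For sufficiency, apply Proposition~\ref{Prop: flow} to the path of Lemma~\ref{Lem: path} that starts at $y(t_0)=1$.
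\end{proof}

Finally, we isolate what is missing when the exponents are on opposite sides of $2$.

\begin{proposition}\label{Prop: opposite sides}
Let $(T_z)$ be of reflection type and satisfy the LSI. Then \eqref{Ineq: complex HC} holds for all $1<p\le q<\infty$ and all $z\in\Omega_{p,q}$ if and only if
\begin{equation}\label{Ineq: Beckner}
  \norm{T_{i\sqrt{s-1}}\,x}_{s'}\le\norm{x}_s\qquad\text{for all }1<s<2,\ x\in\cA .
\end{equation}
\end{proposition}

\begin{proof}
We have $Q_{s'}(i\sqrt{s-1}\,w)=Q_s(w)$, so $i\sqrt{s-1}\in\Omega_{s,s'}$. This gives one implication. Conversely, assume \eqref{Ineq: Beckner}, and let $p<2<q$ and $z\in\Omega_{p,q}$. If $p'\le q$, the same identity shows that $z_1=z/(i\sqrt{p-1})$ belongs to $\Omega_{p',q}$. Then $T_z=T_{z_1}T_{i\sqrt{p-1}}$ is a composition of contractions $L_p\to L_{p'}\to L_q$, by Theorem~\ref{Thm: general}. If $q<p'$, apply this to $(q',p',\bar z)$ and use duality.
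\end{proof}

\begin{remark}
On $\Z_2^N$, inequality \eqref{Ineq: Beckner} is Beckner's theorem~\cite{Bec75}. Our method does not reach it, because a path that raises the exponent through the value $2$ factors through $L_2$. We do not know whether \eqref{Ineq: Beckner} holds on $\Z_n$ for even $n\ge6$, or on $\F_N$ for $N\ge2$.
\end{remark}

\end{document}
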